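# Random attractors for singular SPDE: optimal noise, finite dimension and exponential synchronization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gess proved that singular monotone SPDE have random attractors when the additive noise takes values in the energy space. We replace this assumption by a necessary and sufficient pathwise condition. For Lévy noise with values only in the state space, it becomes one moment condition of order 2−α, where α∈(1,2) is the coercivity exponent. For singular p-Laplace and fast diffusion equations with reaction terms we prove that the attractor has finite fractal dimension, with a bound of optimal order in the p-Laplace case. Without reaction terms we prove exponential synchronization. For arbitrarily degenerate Wiener noise we also prove exponential mixing, which answers a question of Barrera and Tölle.

## 1. Setting and previous results

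Let $V\subset H\subset V^*$ be a Gelfand triple with $V$ separable and reflexive. The three norms are $\|\cdot\|$, $|\cdot|$ and $\|\cdot\|_*$, normalized so that $|v|\le\|v\|$. For $D\subset H$ put $|D|=\sup_{x\in D}|x|$. Fix
$$1<\alpha<2,\qquad \alpha'=\frac{\alpha}{\alpha-1},\qquad m=\frac1{2-\alpha},\qquad \beta=1-\frac\alpha2=\frac1{2m}.$$
Note that $\alpha m+1=2m$. We study
$$dX_t=A(t,X_t)\,dt+dN_t,\tag{1}$$
where $N:\mathbb R\to H$ is càdlàg and $A:\mathbb R\times V\to V^*$ is measurable. We always assume:

* **(A1)** $A(t,\cdot)$ is hemicontinuous.
* **(A2)** $2\langle A(t,u)-A(t,v),u-v\rangle\le K|u-v|^2$.
* **(A3)** $2\langle A(t,v),v\rangle\le -c\|v\|^\alpha+f(t)$ and $\|A(t,v)\|_*^{\alpha'}\le C_A\|v\|^\alpha+f(t)$.

Here $K\ge0$, $c,C_A>0$, and $f\ge0$ is locally integrable with $\int_s^0f=o(|s|^{2m})$ as $s\to-\infty$.

A *solution* is a càdlàg $H$-valued path in $L^\alpha_{loc}(V)$ that satisfies the integrated form of (1) in $V^*$. We write $S(t,s)$ for the solution map. Let $\mathcal K$ be the set of solutions on $\mathbb R$ with $|X_s|=o(|s|^m)$ as $s\to-\infty$.

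Let $\mathcal D$ be the class of families $(D(s))$ with $|D(s)|=o(|s|^m)$ as $s\to-\infty$. It contains all bounded sets. A *$\mathcal D$-attractor* is a family $\mathcal A\in\mathcal D$ of nonempty compact sets such that $S(t,s)\mathcal A(s)=\mathcal A(t)$ and
$$\lim_{s\to-\infty}\ \sup_{x\in D(s)}\operatorname{dist}(S(t,s)x,\mathcal A(t))=0\qquad(D\in\mathcal D,\ t\in\mathbb R).$$
There is at most one.

A *stationary noise* is a càdlàg process on a probability space with a measure-preserving flow $(\theta_t)$ such that
$$N_{t+s}(\omega)-N_s(\omega)=N_t(\theta_s\omega)-N_0(\theta_s\omega).$$
Processes with stationary increments are realized in this way on path space. Measurability of the objects we construct refers to the completed σ-algebra.

### Previous results

*Attractors.* The main theorem of Gess [G1] gives a random $\mathcal D$-attractor if $V\subset H$ is compact, $f(t)=o(|t|^{\alpha m})$, and the noise is **$V$-valued** with $\|N_t\|=o(|t|^m)$. Noise with values only in $H$ was treated by Gess [G2] and by Gess, Liu and Schenke [GLS], the latter for Lévy noise with moments up to order four. These works need $\alpha\ge2$ and an auxiliary operator that is strongly monotone with exponent $\alpha$. Pathwise well-posedness for Young-type noise is studied in [BW].

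*Dimension.* The method of short trajectories [MP] needs a Lipschitz estimate for the time derivative of a difference of solutions. Singular drifts are not locally Lipschitz, so the usual derivation fails. For some deterministic scalar equations $L^1$ estimates provide a substitute [EZ, PPZ]. For $p>2$, attractors of $p$-Laplace equations can be infinite-dimensional [EO, G2]. I know of no dimension bound for the attractors of [G1], except when they are singletons.

*Synchronization.* In [G1] the attractor is shown to be a single point under three extra assumptions: $V$-valued Wiener noise, an order-preserving flow, and
$$2\langle A(u)-A(v),u-v\rangle\le-\frac{c\,|u-v|^2}{\|u\|^\delta+\|v\|^\delta}.\tag{2}$$
Flandoli, Gess and Scheutzow [FGS] prove synchronization in probability for order-preserving, strongly mixing systems. Neither result gives a rate.

*Mixing.* Exponential convergence to equilibrium is known for suitably non-degenerate noise [W]. For degenerate Wiener noise, polynomial rates are due to Liu and Tölle [LT] and to Seib, Stannat and Tölle [SST]. For the $p$-Laplace equation with $\max(1,\frac{2d}{d+2})<p<2$, Barrera and Tölle [BT] obtain $\varepsilon$-mixing times $O(\varepsilon^{-\delta})$ for every $\delta>0$. Their main open question is whether these times are logarithmic.

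## 2. Results

A *decomposition* of $N$ on an interval is a pair $(U,g)$, with $U$ càdlàg in $H$, $U\in L^\alpha_{loc}(V)$ and $g\in L^{\alpha'}_{loc}(V^*)$, such that
$$N_t-N_s=U_t-U_s+\int_s^tg_r\,dr .$$
We call $N$ **tempered** if it has a decomposition on $\mathbb R$ with
$$|U_s|^2+\int_s^0\big(\|U_r\|^\alpha+\|g_r\|_*^{\alpha'}\big)dr=o(|s|^{2m})\qquad(s\to-\infty).$$
The tempered paths form a vector space that does not depend on $A$.

**Theorem 1 (attractors).** Let $V\subset H$ be compact. The following are equivalent.

1. $N$ is tempered.
2. Equation (1) is uniquely solvable for all initial data and has a $\mathcal D$-attractor that contains a solution on $\mathbb R$ with $\int_s^0\|X_r\|^\alpha dr=o(|s|^{2m})$.

In this case $\mathcal A(t)=\{X_t:X\in\mathcal K\}$.

Suppose that $A$ and $N$ are random and jointly measurable, and that $N$ is a.s. tempered. The data in (A2) and (A3) may depend on $\omega$. Then $\mathcal A(t,\omega)$ is a random compact set. If $N$ is a stationary noise and $A(t,v,\omega)=A(0,v,\theta_t\omega)$, then $\mathcal A(t,\omega)=\mathcal A(0,\theta_t\omega)$.

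**Theorem 2 (tempered noises).** A stationary noise is a.s. tempered in each of the following cases.

* (a) It is càdlàg in $V$ and $\|N_t\|=o(|t|^m)$ a.s. as $t\to-\infty$.
* (b) For some $q\in[1,2)$, its $q$-variation norm $L$ in $H$ on $[0,1]$ satisfies $\mathbb EL^{2-\alpha}<\infty$.
* (c) It is an $H$-valued Lévy process whose Lévy measure satisfies
$$\int_{|z|>1}|z|^{2-\alpha}\,\nu(dz)<\infty.\tag{3}$$

If a Lévy process violates (3), then almost surely there is no $\mathcal D$-attractor, whatever the drift.

Case (a) recovers the theorem of [G1]. Case (b) contains every trace-class fractional Brownian motion in $H$ with Hurst index above $1/2$, by Kolmogorov's continuity theorem. Case (c) contains every trace-class Wiener process in $H$, and every stable process of index greater than $2-\alpha$.

In Theorems 3–5, $A$ does not depend on $(t,\omega)$, $f$ is constant, and $N$ is an a.s. tempered stationary noise. Let $\operatorname{cov}(\delta)$ be the least number of closed $H$-balls of radius $\delta$ that cover the unit ball of $V$. Let $\dim_F$ denote upper box dimension in $H$.

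**Theorem 3 (dimension).** Let $V\subset H$ be compact and $K>0$. Suppose that for each $R$ there is $\kappa(R)>0$ with
$$2\langle A(u)-A(v),u-v\rangle\le K|u-v|^2-\kappa(R)\|u-v\|^2\qquad(\|u\|,\|v\|\le R).\tag{B}$$
Then almost surely, for all $t$,
$$\dim_F\mathcal A(t,\omega)\le\log_2\Big(1+2\operatorname{cov}\big(2^{-8}\sqrt{\kappa(R_\omega)/K}\big)\Big)<\infty.$$
The random number $R_\omega$ depends on $A$ only through $c,C_A,f$. It is deterministic if $\theta_1$ is ergodic.

**Theorem 4 (synchronization).** Suppose that for each $R$ there is $\kappa(R)>0$ with
$$2\langle A(u)-A(v),u-v\rangle\le-\kappa(R)|u-v|^2\qquad(\|u\|,\|v\|\le R).\tag{C}$$
Then almost surely $\mathcal K$ consists of one solution $\eta$. With $\lambda_\omega=\kappa(R_\omega)/16$, for all $D\in\mathcal D$, all $t$ and all bounded $B\subset H$,
$$\limsup_{s\to-\infty}\frac1{|s|}\log|S(t,s)D(s)-\eta_t|\le-\lambda_\omega,\qquad
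\limsup_{t\to\infty}\frac1t\log|S(t,0)B-\eta_t|\le-\lambda_\omega .$$

Condition (C) is weaker than (2). Theorem 4 needs no order structure, no Markov property and no compact embedding.

**Theorem 5 (mixing).** Assume (C), and let $N$ be a Wiener process in $H$ with any trace-class covariance $Q$. Then the law $\mu$ of $\eta_0$ is the unique invariant probability measure. For every $q\ge1$ there are $C,\lambda>0$ such that the Wasserstein distance satisfies
$$\mathcal W_q(P_t(x,\cdot),\mu)\le\exp\big(C(1+|x|^{2-\alpha})-\lambda t\big)\qquad(x\in H,\ t\ge0).$$
Thus the $\varepsilon$-mixing time is $O(1+|x|^{2-\alpha}+\log(1/\varepsilon))$. The exponent $2-\alpha$ cannot be lowered.

Section 8 verifies (B) and (C) for the model equations.

### Standard tools

**(F1)** Under (A1)–(A3) on a bounded time interval, $Z'=A(t,Z)$ has a unique solution in $C(H)\cap L^\alpha(V)$ for each initial value. If $Z\in L^\alpha(V)$ and $Z'\in L^{\alpha'}(V^*)$, then $|Z|^2$ is absolutely continuous with derivative $2\langle Z',Z\rangle$. With additive trace-class Wiener noise there is a unique adapted solution, and Itô's formula for $|X|^2$ holds. For autonomous $A$ the solution is Markov and Feller. See [PR, Chapter 4].

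**(F2)** Let $A$ be autonomous with $f$ constant, and let $M$ be a square-integrable Lévy martingale in $H$. Then $dU=A(U)dt+dM$, $U_0=0$, has a unique càdlàg solution adapted to $M$, and $\mathbb E[\sup_{[0,1]}|U|^2+\int_0^1\|U\|^\alpha]<\infty$. See [Gy] and [BLZ].

We also use the measurable projection theorem: if $E$ is Polish, the projection to $\Omega$ of a measurable subset of $\Omega\times E$ is measurable for the completion.

## 3. Energy estimates

Let $N$ be tempered, with decomposition $(U,g)$. Call a càdlàg $X\in L^\alpha_{loc}(V)$ an *energy path* if $dX=a\,dt+dN$ for some measurable $a$ such that, almost everywhere,
$$2\langle a,X\rangle\le-c\|X\|^\alpha+f,\qquad\|a\|_*^{\alpha'}\le C_A\|X\|^\alpha+f.$$
Solutions are energy paths. For an energy path, $Z=X-U$ satisfies $Z'=a+g$. By Young's inequality,
$$2\langle a+g,X-U\rangle\le-\tfrac c2\|X\|^\alpha+C\big(f+\|U\|^\alpha+\|g\|_*^{\alpha'}\big).$$
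Since $\|Z\|^\alpha\le2\|X\|^\alpha+2\|U\|^\alpha$, we get
$$\frac d{dt}|Z|^2+c_1\big(\|X\|^\alpha+\|Z\|^\alpha\big)\le F:=C_1\big(f+\|U\|^\alpha+\|g\|_*^{\alpha'}\big).\tag{4}$$
The constants depend only on $\alpha,c,C_A$, and $\int_s^0F=o(|s|^{2m})$.

The same computation shows that $z\mapsto A(t,z+U_t)+g_t$ satisfies (A1)–(A3), with new constants and a multiple of $F$ in place of $f$. So (1) is uniquely solvable, by (F1). Two solutions satisfy
$$\frac d{dt}|X-Y|^2=2\langle A(t,X)-A(t,Y),X-Y\rangle,\qquad |X_t-Y_t|\le e^{K(t-s)/2}|X_s-Y_s|.\tag{5}$$

**Lemma 6.** There are $\varepsilon_0,C_0>0$, depending only on $\alpha,c,C_A$, with the following property. For each $\varepsilon\in(0,\varepsilon_0]$ there is $T_\varepsilon>0$ such that every energy path satisfies
$$s\le t\le-T_\varepsilon,\quad|X_s|\le\varepsilon|s|^m\quad\Longrightarrow\quad|X_t|\le C_0\varepsilon|t|^m .$$

*Proof.* Choose $T_\varepsilon$ so that $|U_r|\le\varepsilon|r|^m$ and $\int_{2r}^0F\le\varepsilon^2|r|^{2m}$ for $r\le-T_\varepsilon$. Put $y=|Z|^2$. Then $y(s)\le4\varepsilon^2|s|^{2m}$.

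Suppose that $r\le-T_\varepsilon$ and $y(2r)\le4\varepsilon^2|2r|^{2m}$. Let $y_*$ be the minimum of $y$ on $[2r,r]$. Integrating (4) gives
$$c_1|r|\,y_*^{\alpha/2}\le(4^{m+1}+1)\varepsilon^2|r|^{2m}.$$
Since $2m-1=\alpha m$, this yields $y_*\le C\varepsilon^{4/\alpha}|r|^{2m}$. As $4/\alpha>2$, we can fix $\varepsilon_0$ so that $C\varepsilon^{4/\alpha}\le3\varepsilon^2$ for $\varepsilon\le\varepsilon_0$. Then
$$y(r)\le y_*+\int_{2r}^0F\le4\varepsilon^2|r|^{2m}.$$

Iterate along $s,s/2,s/4,\dots$ up to the point that lies in $(2t,t]$. One more use of (4) gives $y(t)\le(4^{m+1}+1)\varepsilon^2|t|^{2m}$. Take $C_0=2^{m+1}+2$. ∎

## 4. A counting lemma and the proof of Theorem 1

The next lemma replaces the Aubin–Lions lemma. It uses no information on time derivatives, which is why it will also apply to differences of solutions.

**Lemma 7.** Let $V\subset H$ be compact, let $\mathcal F$ be a family of solutions on $[a,b]$, and let $Y:[a,b]\to H$ be measurable. Suppose that each $X\in\mathcal F$ satisfies $\|X_r-Y_r\|\le\rho$ on a set of times of measure at least $(b-a)/2$. This set may depend on $X$.

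Then, for each $\delta>0$, $\mathcal F$ can be split into at most $2\operatorname{cov}(\delta)$ subfamilies, each of $H$-diameter at most $4\delta\rho\,e^{K(b-a)/2}$ at time $b$.

*Proof.* Let $n=\operatorname{cov}(\delta)$ and take any $2n+1$ members of $\mathcal F$. The sum of the indicators of their time sets has average greater than $n$. So at some time $r$, at least $n+1$ of them satisfy $\|X_r-Y_r\|\le\rho$. Two of these lie in one $H$-ball of radius $\delta\rho$. By (5), their distance at time $b$ is at most $\sigma=2\delta\rho\,e^{K(b-a)/2}$.

Hence a maximal subfamily with mutual distances greater than $\sigma$ at time $b$ has at most $2n$ members. At time $b$, every member of $\mathcal F$ is within $\sigma$ of one of them. ∎

*Proof of Theorem 1.* If statement 2 holds, then $U=X$, $g=-A(\cdot,X)$ is a tempered decomposition, by (A3).

Now let $N$ be tempered, $a<b$, and $B\subset H$ bounded. By (4), $\int_a^b\|X\|^\alpha$ is bounded over all solutions with $X_a\in B$. Chebyshev's inequality and Lemma 7 with $Y=0$ show that $S(b,a)B$ is totally bounded.

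Take $s_n\to-\infty$ and $|x_n|=o(|s_n|^m)$, and put $X^n=S(\cdot,s_n)x_n$. By Lemma 6,
$$\limsup_n|X^n_t|\le C_0\varepsilon|t|^m\qquad(t\le-T_\varepsilon).\tag{6}$$
Since $S(t+1,t)$ is compact, a diagonal subsequence converges at every sufficiently negative integer time. By (5) it converges at all times. The limit satisfies $X_t=S(t,s)X_s$, and it lies in $\mathcal K$ by (6).

Define $\mathcal A(t)=\{X_t:X\in\mathcal K\}$. This family is invariant. The subsequence property shows that it is nonempty and attracts every $D\in\mathcal D$. Lemma 6 gives $|\mathcal A(t)|\le C_0\varepsilon|t|^m$ for $t\le-T_\varepsilon$, so $\mathcal A\in\mathcal D$. The subsequence property, applied to $X^n\in\mathcal K$ with $s_n=-n$, now shows that $\mathcal A(t)$ is compact. Finally, (4) gives $\int_s^0\|X\|^\alpha=o(|s|^{2m})$ for every $X\in\mathcal K$.

In the random case, $\{(\omega,X):X\in\mathcal K(\omega)\}$ is measurable in the product of $\Omega$ with the Skorokhod space $D(\mathbb R;H)$. Indeed, $\|\cdot\|$ extended by $+\infty$ is Borel on $H$. The equation need only be tested at rational times against a countable dense subset of $V$, and the growth condition only along rational times. By projection, $\{\omega:\mathcal A(t,\omega)\cap O\ne\emptyset\}$ is measurable for every open $O$.

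In the stationary case, $X\in\mathcal K(\omega)$ if and only if $X_{t+\cdot}\in\mathcal K(\theta_t\omega)$. ∎

## 5. Proof of Theorem 2

In case (a), take $U=N$ and $g=0$.

For (b) and (c) we subtract solutions of an auxiliary nonlinear equation, an idea from [G2, GLS]. Strong monotonicity is replaced by finite-time extinction.

Temperedness is unchanged by an equivalent renorming of $V$. So we may assume that $V^*$ is strictly convex, and still $|v|\le\|v\|$. The Gâteaux derivative $\mathcal J$ of $\|\cdot\|^\alpha/\alpha$ is then monotone and demicontinuous, and
$$\langle\mathcal Jv,v\rangle=\|v\|^\alpha=\|\mathcal Jv\|_*^{\alpha'}.$$
For $\sigma>0$, let $\psi^z$ solve $\psi'=-\sigma\mathcal J\psi$ with $\psi_0=z\in H$. Since $(|\psi|^2)'=-2\sigma\|\psi\|^\alpha\le-2\sigma|\psi|^\alpha$,
$$|\psi^z_t|^2+2\sigma\int_0^t\|\psi^z\|^\alpha=|z|^2,\qquad|\psi^z_t|^{2-\alpha}\le\big(|z|^{2-\alpha}-\sigma t/m\big)_+.\tag{7}$$

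The *cost* of a decomposition on a unit interval is $\sup|U|^2+\int(\|U\|^\alpha+\|g\|_*^{\alpha'})$.

**Lemma 8.** A càdlàg path with $q$-variation norm $L<\infty$ in $H$ on $[0,1]$, where $1\le q<2$, has a decomposition of cost at most $C(q,\alpha)L^2$.

*Proof.* First consider a step path $\zeta$ with values $z_k$ on finitely many intervals $[a_k,b_k)$ that partition $[0,1)$. Take $\sigma=1$ and set
$$U_t=\psi^{z_k}_{\min(t-a_k,\;b_k-t)}\quad\text{on }[a_k,b_k),\qquad U_1=\zeta_1.$$
Then $\zeta-U$ is continuous and vanishes at the partition points. It is the integral of a function $g$ with $\|g\|_*^{\alpha'}=\|U\|^\alpha$. By (7),
$$\sup|U|\le\sup|\zeta|,\qquad\int_0^1\|U\|^\alpha=\int_0^1\|g\|_*^{\alpha'}\le\sum_k|z_k|^2.\tag{8}$$

For a general path we may assume $N_0=0$ and $L>0$. Given $j\ge0$, put $t_0=0$ and
$$t_{i+1}=\inf\{t\in(t_i,1]:|N_t-N_{t_i}|>2^{-j}L\},\qquad\inf\emptyset=\infty.$$
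By right-continuity, each finite $t_{i+1}$ exceeds $t_i$ and satisfies $|N_{t_{i+1}}-N_{t_i}|\ge2^{-j}L$. So there are at most $2^{jq}$ such times. Let $N^j=N_{t_i}$ on $[t_i,t_{i+1})\cap[0,1]$. Then $N^0=0$ and $\sup|N-N^j|\le2^{-j}L$.

The step path $N^j-N^{j-1}$ is bounded by $3\cdot2^{-j}L$ and has at most $3\cdot2^{jq}$ steps. For it, the sum in (8) is at most $27\cdot2^{-j(2-q)}L^2$. Let $(U^j,g^j)$ be its decomposition. Then $\sum_jU^j$ converges uniformly in $H$ and in $L^\alpha(V)$, and $\sum_jg^j$ converges in $L^{\alpha'}(V^*)$. The three norms are at most $CL$, $CL^{2/\alpha}$ and $CL^{2/\alpha'}$. The two sums decompose $N$. ∎

**Lemma 9.** Suppose that on each $[n,n+1]$, $n\in\mathbb Z$, the path $N$ has a decomposition $(U^n,g^n)$ of cost at most $e_n<\infty$. If $k^{-1}\sum_{n=-k}^{-1}e_n^\beta$ has a finite limit as $k\to\infty$, then $N$ is tempered.

*Proof.* The hypothesis gives $e_n^\beta=o(|n|)$, that is, $e_n=o(|n|^{2m})$ as $n\to-\infty$. Hence
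$$\sum_{n=-k}^{-1}e_n\le\Big(\max_{-k\le n<0}e_n\Big)^{\alpha/2}\sum_{n=-k}^{-1}e_n^\beta=o(k^{\alpha m+1})=o(k^{2m}).$$
Let $(\tilde U,\tilde g)=(U^n,g^n)$ on $[n,n+1)$. Then $\tilde U+\int\tilde g$ is tempered.

The remainder $J=N-\tilde U-\int\tilde g$ is constant between integers. It jumps by $z_n=U^{n-1}_n-U^n_n$ at $n$, and
$$|z_n|^{2-\alpha}\le b_n:=e_{n-1}^\beta+e_n^\beta.$$
The backward averages of $b_n$ converge to some $b<\infty$. We show that $J$ is tempered, using Loynes' construction of a stable queue [Lo].

Define $P_0=0$ and $P_{n+1}-P_n=b_n-b-1$. Then $P_n=|n|+o(|n|)$ as $n\to-\infty$. Put $w_n=P_n-\min_{k\le n}P_k$. The minimum is attained, and $w$ vanishes at a minimizer. Thus $w$ has arbitrarily negative zeros. Also
$$w_n=o(|n|),\qquad w_{n+1}=(w_n+b_n-b-1)_+.$$

Take $\sigma=m(b+1)$. For each zero $k$ of $w$, solve $dY=-\sigma\mathcal JY\,dt+dJ$ with $Y_{k-}=0$, one unit interval at a time. By (7), subadditivity of $r\mapsto r^{2-\alpha}$ and induction,
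$$|Y_{n-}|^{2-\alpha}\le w_n\qquad(n\ge k).$$
In particular $Y_{l-}=0$ at every later zero $l$ of $w$. So these solutions are consistent and define a solution $Y$ on $\mathbb R$.

On $[n,n+1)$ we have $|Y|^{2-\alpha}\le w_n+b_n$. Hence $\rho_k:=\sup_{[-k-1,0]}|Y|=o(k^m)$. Sum the energy identity in (7) over the unit intervals, and use $|z_n|\le2\rho_k$:
$$2\sigma\int_{-k}^0\|Y\|^\alpha\le\rho_k^2+2\rho_k\sum_{n=-k}^{-1}|z_n|\le\rho_k^2+(2\rho_k)^\alpha\sum_{n=-k}^{-1}b_n=o(k^{2m}).$$
Thus $(Y,\sigma\mathcal JY)$ is a tempered decomposition of $J$. ∎

*Case (b).* By Lemma 8 we may take $e_n=CL(\theta_n\omega)^2$. Since $\mathbb Ee_0^\beta<\infty$, Birkhoff's theorem verifies the hypothesis of Lemma 9.

*Case (c).* By the Lévy–Itô decomposition, $N_t=M_t+(ht+J_t)$. Here $M$ is a square-integrable Lévy martingale, $h\in H$, and $J$ is compound Poisson with the jumps of size greater than $1$. The total variation $L$ of $ht+J_t$ on $[0,1]$ satisfies
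$$\mathbb EL^{2-\alpha}\le|h|^{2-\alpha}+\int_{|z|>1}|z|^{2-\alpha}\nu(dz).$$
So this part is tempered by (b).

Use (F2) to solve $dU=-\mathcal JU\,dt+dM$, $U_0=0$, on $[0,1]$. The pair $(U,\mathcal JU)$ decomposes $M$, has integrable cost, and is a measurable function of the increments of $M$ on $[0,1]$. Apply the same function to the increments on each $[n,n+1]$. The costs are i.i.d., so Lemma 9 shows that $M$ is tempered.

*Necessity.* If (3) fails, then $\sum_{n\ge1}\nu(|z|>n^m)=\infty$. By the second Borel–Cantelli lemma, almost surely infinitely many intervals $(-n-1,-n]$ contain a jump of $N$ larger than $n^m$. Every solution has the same jumps as $N$, so $\mathcal K=\emptyset$. But in a nonempty invariant family belonging to $\mathcal D$, successive choice of preimages produces an element of $\mathcal K$. ∎

## 6. Dimension and synchronization

### 6.1 A stationary bound

Define
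$$\Lambda(\omega)=\sup\Big\{\int_0^1\|X_r\|^\alpha dr:\ s\le0,\ X\text{ an energy path on }[s,1],\ |X_s|\le\varepsilon_0|s|^m\Big\}.$$
The defining conditions are jointly measurable in $\omega$ and $(s,X,a)\in\mathbb R\times D(\mathbb R;H)\times L^{\alpha'}_{loc}(\mathbb R;V^*)$. So $\Lambda$ is measurable, by projection.

It is also a.s. finite. Indeed, by Lemma 6 the paths in question are uniformly bounded in $H$ at time $\max(s,-T_{\varepsilon_0})$, and we can integrate (4) from that time. No moment of $\Lambda$ will be needed.

By a time shift, every solution satisfies, for integers $j\ge s$,
$$|X_s|\le\varepsilon_0(j-s)^m\quad\Longrightarrow\quad\int_j^{j+1}\|X_r\|^\alpha dr\le\Lambda(\theta_j\omega).\tag{9}$$
For $X\in\mathcal K$ the conclusion holds for every $j$, by taking $s$ sufficiently negative.

By Birkhoff's theorem, the set $\{j\in\mathbb Z:\Lambda(\theta_j\omega)\le R^\alpha/64\}$ has density $\mathbb P(\Lambda\le R^\alpha/64\mid\mathcal I)$ in both time directions. Here $\mathcal I$ is the invariant σ-algebra of $\theta_1$. This density tends to $1$ a.s. as $R\to\infty$.

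Let $R=R_\omega$ be the least positive integer for which the density exceeds $63/64$. It has the properties stated in Theorem 3. Let $\Gamma$ be the corresponding set of integers, and put $\kappa=\kappa(R)$.

Call a time $r$ *bad for $X$* if $\|X_r\|>R$. If $j\in\Gamma$ and the conclusion of (9) holds, the bad times in $[j,j+1]$ have measure at most $1/64$. Hence, for fixed $t$ and all large $T$,
$$\sup_{X\in\mathcal K}\operatorname{Leb}\{r\in[t-T,t]:\|X_r\|>R\}\le T/16.\tag{10}$$

### 6.2 Proof of Theorem 3

Put $\tau=1/K$ and $\delta=2^{-8}\sqrt{\kappa/K}$. Call an interval $I$ of length $\tau$ *good for $X$* if the bad times in it have measure at most $\tau/8$.

*One step.* Let $\mathcal F$ be a nonempty family of solutions for which $I$ is good, with diameter at most $\rho>0$ at the start of $I$. Fix $Y\in\mathcal F$. For $X\in\mathcal F$, let $G\subset I$ be the set of times that are bad for neither $X$ nor $Y$. Its measure is at least $3\tau/4$. By (5) and (B),
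$$\frac d{dr}|X-Y|^2+\kappa\,1_G\|X-Y\|^2\le K|X-Y|^2,\qquad\text{so}\qquad\kappa\int_G\|X-Y\|^2\le e\rho^2.$$
By Chebyshev's inequality, $\|X-Y\|>4\sqrt{K/\kappa}\,\rho$ holds on a subset of $G$ of measure at most $e\tau/16<\tau/4$.

Lemma 7 therefore applies. It splits $\mathcal F$ into at most $2\operatorname{cov}(\delta)$ subfamilies whose diameters at the end of $I$ are at most
$$16\sqrt e\,\delta\sqrt{K/\kappa}\,\rho\le\rho/8.$$

*Iteration.* Divide $[t-n\tau,t]$ into $n$ intervals of length $\tau$. Start with the single family $\mathcal K$. Its diameter at time $t-n\tau$ is $O(n^m)$, because $\mathcal A\in\mathcal D$. On each interval, split every current family as follows.

* The members for which the interval is not good form one subfamily. Its diameter bound is multiplied by $2>\sqrt e$, by (5).
* The other members form at most $2\operatorname{cov}(\delta)$ subfamilies. Their diameter bound is divided by $8$.

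After $n$ steps there are at most $(1+2\operatorname{cov}(\delta))^n$ families. For large $n$, (10) shows that at least $n/2$ intervals are good for each $X\in\mathcal K$. So every nonempty final family has diameter
$$O(n^m)\,2^{n/2}\,8^{-n/2}=O(n^m2^{-n})$$
at time $t$. These families cover $\mathcal A(t)$, which gives the stated bound. ∎

### 6.3 Proof of Theorem 4

By (C), distances between solutions do not increase. Suppose $j\in\Gamma$ and two solutions satisfy the conclusion of (9). Then at least half of $[j,j+1]$ is bad for neither. By (5) and (C), their distance shrinks by at least the factor $e^{-\kappa/4}$ over this interval.

Call a solution starting at $s<0$ *moderate* if $|X_s|\le\varepsilon_0|s/2|^m$. Let $n\ge T_{\varepsilon_0}$ be an integer, and let $X,Y$ be moderate solutions with possibly different starting times, both at most $-2n$. Lemma 6 bounds them at time $-n$, and (9) applies to them for all $j\ge-n$. Thus, for fixed $t$ and all large $n$, uniformly in $X$ and $Y$,
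$$|X_t-Y_t|\le2C_0\varepsilon_0n^m\exp\Big(-\frac\kappa4\,\#\big(\Gamma\cap[-n,t-1]\big)\Big)\le e^{-\kappa n/8}.\tag{11}$$

Hence $\eta_t=\lim_{k\to\infty}S(t,-k)0$ exists for every $t$. By (5), $\eta_t=S(t,s)\eta_s$. By Lemma 6, $\eta\in\mathcal K$.

For sufficiently negative $s$, all solutions starting in $D(s)$ are moderate, and so is the restriction to $[s,\infty)$ of any given element of $\mathcal K$. So (11) with $n=\lfloor|s|/2\rfloor$ gives both $\mathcal K=\{\eta\}$ and the first rate.

Solutions starting in $B$ at time $0$ satisfy (9) for all $j\ge(|B|/\varepsilon_0)^{2-\alpha}$. Since $\Gamma$ has forward density above $63/64$, the second rate follows. ∎

## 7. Proof of Theorem 5

By Theorem 2(c), Theorem 4 applies. By pathwise uniqueness, $X^x_t=S(t,0)x$ is the variational solution of (F1). The variable $S(0,-t)0$ has law $P_t(0,\cdot)$ and converges a.s. to $\eta_0$. So $\mu$ is invariant, by the Feller property. It is unique because $|X_t^x-X_t^y|\to0$ a.s. for all $x,y$.

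We show that a solution is exponentially unlikely to spend a quarter of its time outside a fixed ball of $V$. Let $b=f+\operatorname{tr}Q$. Choose a deterministic $R\ge1$ so large that
$$a:=\tfrac12c\beta R^{\alpha-1}\ge8b+4.$$
Put
$$h(y)=R^{\alpha-1}(R^2+y)^\beta,\qquad\varphi(x)=h(|x|^2).$$
The function $h$ is concave, and $h'(y)=\beta R^{\alpha-1}(R^2+y)^{-\alpha/2}$. Therefore
$$h'\le1,\qquad 2h'(|x|^2)|x|\le1,\qquad c\,h'(|x|^2)\|x\|^\alpha\ge a\quad\text{if }\|x\|>R.$$
The last inequality uses $R^2+|x|^2\le2\|x\|^2$. Itô's formula and (A3) give
$$d\varphi(X_t)\le\big(b-a\,1_{\{\|X_t\|>R\}}\big)dt+dM_t,\qquad d\langle M\rangle_t\le b\,dt,\tag{12}$$
where $M_t=2\int_0^th'(|X|^2)\langle X,dN\rangle$ is the martingale part of $\varphi(X_t)$.

Let $T^x_t=\operatorname{Leb}\{r\in[0,t]:\|X^x_r\|>R\}$. By (12), $aT_t^x\le\varphi(x)+bt+M_t$. Since $\mathbb Ee^{M_t}\le e^{bt/2}$,
$$\mathbb P(T^x_t>t/4)\le\exp\big(\varphi(x)+\tfrac32bt-\tfrac14at\big)\le e^{\varphi(x)-t}.$$
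If $T_t^x\le t/4$ and $T_t^y\le t/4$, then (C) gives $|X_t^x-X_t^y|\le e^{-\kappa(R)t/4}|x-y|$. In every case the distance is at most $|x-y|$. Hence
$$\mathbb E|X^x_t-X_t^y|^q\le|x-y|^q\Big(e^{-q\kappa(R)t/4}+\big(e^{\varphi(x)}+e^{\varphi(y)}\big)e^{-t}\Big).\tag{13}$$

By (12), the drift of $e^{2\varphi(X_t)}$ is at most
$$e^{2\varphi(X_t)}\big(4b-2a\,1_{\{\|X_t\|>R\}}\big)\le C-e^{2\varphi(X_t)},$$
because $\varphi$ is bounded on $\{\|x\|\le R\}$. Apply the product rule to $e^te^{2\varphi(X_t^0)}$, localize, and use Fatou's lemma. This gives $\sup_t\mathbb Ee^{2\varphi(X^0_t)}<\infty$, and so $\int e^{2\varphi}d\mu<\infty$.

Since $|y|^{2-\alpha}\le\varphi(y)\le C(1+|y|^{2-\alpha})$, we have $\int(1+|y|)^qe^{\varphi(y)}\mu(dy)<\infty$. If $y$ is drawn from $\mu$ independently of the noise, then $(X^x_t,X^y_t)$ couples $P_t(x,\cdot)$ with $\mu$. Integrating (13) against $\mu(dy)$ proves the bound, with $\lambda=\min(\kappa(R)/4,1/q)$.

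For optimality, take $x=\rho v$ with $v\in V$, $|v|=1$ and $\rho\ge1$. Itô's formula gives $c\,\mathbb E\int_0^t\|X\|^\alpha\le\rho^2+bt$. By (A3) and Hölder's inequality,
$$\mathbb E\langle X_t,v\rangle\ge\rho-Ct^{1/\alpha}(\rho^2+t)^{1/\alpha'}.$$
For a small fixed $\delta>0$ and all $t\le\delta\rho^{2-\alpha}$, the right side is at least $\rho/2$. At those times $\mathcal W_1(P_t(x,\cdot),\mu)\ge\rho/2-\int|y|\,\mu(dy)$. ∎

## 8. The model equations

Let $\mathcal O\subset\mathbb R^d$ be a bounded domain. Let $\alpha=p\in(1,2)$ with $p\ge2d/(d+2)$. Consider:

* the *$p$-Laplace operator* $A_0u=\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$, with $V=W_0^{1,p}$ and $H=L^2$;
* the *fast diffusion operator* $A_0u=\Delta(|u|^{p-2}u)$, with $V=L^p$ and $H=H^{-1}$.

In both cases (A1)–(A3) hold, and $V\subset H$ is compact if $p>2d/(d+2)$.

**Corollary 10.** Let $N$ be any of the noises in Theorem 2(a)–(c).

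1. Theorem 4 holds for $A=A_0$, and so does Theorem 5 for Wiener noise. This includes the critical exponent $p=2d/(d+2)$ when $d\ge3$. In particular, the mixing times in the question of [BT] are $O(\log(1/\varepsilon))$ in every $\mathcal W_q$.
2. Let $p>2d/(d+2)$ and $A=A_0+G$. Here $G:H\to H$ has Lipschitz constant $L$, and $|G(u)|\le C_G(1+|u|^r)$ with $0\le r<p-1$. Then the random attractor exists and
$$\dim_F\mathcal A(t,\omega)\le C_\omega(1+L)^{d/2},$$
where $C_\omega$ depends on $G$ only through $C_G$ and $r$. For the $p$-Laplacian the exponent $d/2$ is optimal in this class.

*Proof.* For vectors $\xi,\zeta$, not both zero,
$$(|\xi|^{p-2}\xi-|\zeta|^{p-2}\zeta)\cdot(\xi-\zeta)\ge(p-1)(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2.$$
With Hölder's inequality this gives, in both cases,
$$2\langle A_0u-A_0v,u-v\rangle\le-c(\|u\|+\|v\|)^{p-2}\|u-v\|^2.$$
So $A_0$ satisfies (C), which proves part 1.

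The operator $A_0+G$ satisfies (B) with $K=2L+1$ and $\kappa(R)=c(2R)^{p-2}$. By Young's inequality it satisfies (A3) with constants independent of $L$.

By the theorem of Birman and Solomyak [BS], the unit ball of $W^{1,p}$ on a cube can be covered by $\exp(C\delta^{-d})$ balls of radius $\delta\le1$ in $L^2$, when $p>2d/(d+2)$. Thus $\log\operatorname{cov}(\delta)\le C\delta^{-d}$ for the $p$-Laplace triple. The same bound holds for $L^p\subset H^{-1}$. Indeed $u=\operatorname{div}\nabla\Delta^{-1}u$, where $\Delta^{-1}$ is the Newtonian potential. The map $\nabla\Delta^{-1}$ is bounded from $L^p(\mathcal O)$ to $W^{1,p}$ of a cube containing $\mathcal O$, and $\operatorname{div}:L^2\to H^{-1}$ is bounded. Theorem 3 now gives the dimension bound.

For optimality take $N=0$ and assume $0\in\mathcal O$. Choose $0\le\chi\in C_c^\infty(0,\infty)$, supported close to $0$ and equal to $1$ on some interval. Put
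$$u_0(x)=\int_{|x|}^\infty\chi(s)^{1/(p-1)}ds.$$
Then $u_0\in V$ and $\Delta_pu_0$ is bounded. Moreover $u_0$ is smooth with $|\nabla u_0|=1$ near some closed cube.

Divide that cube into $n^d$ equal cubes. Let $E_n$ be spanned by rescaled copies of a fixed smooth bump, one supported in each small cube. On $E_n$ we have $\|v\|_{H^2}\le Cn^2|v|$.

The map $\Psi(v)=-\Delta_p(u_0+v)$ is $C^1$ from a neighbourhood of $0$ in $E_n$ to $L^2$. Its derivative at $0$ is a second-order operator with smooth coefficients independent of $n$. So on a small closed $L^2$-ball $B_n\subset E_n$, the map $\Psi$ is $C'n^2$-Lipschitz and bounded by $|\Delta_pu_0|+1$.

Let $\Pi$ be the nearest-point projection of $L^2$ onto $B_n$, and set $G(u)=\Psi(\Pi(u-u_0))$. Then $G$ is bounded independently of $n$, and $L\le C'n^2$. Every point of $u_0+B_n$ is an equilibrium. Hence $\dim_F\mathcal A\ge n^d$. ∎

**Remarks.**

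1. For the $p$-Laplace equation, part 2 covers pointwise Lipschitz reaction terms with the growth allowed in [G1]. The reaction term in the optimality example is nonlocal.
2. Some hypothesis like (B) is needed for finite dimension. The operator $\operatorname{div}\big((|\nabla u|-1)_+^{p-1}\nabla u/|\nabla u|\big)$ satisfies (A1)–(A3). With $N=0$, every $1$-Lipschitz function in $V$ is an equilibrium, so the attractor is infinite-dimensional.
3. The range $p<2d/(d+2)$, where $V$ does not embed in $H$, is not treated here.
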